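\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Db}{\cat{D}^{\mathrm{b}}}
\newcommand{\mf}{\cat{mf}}
\newcommand{\ko}{\mathscr{O}}
\newcommand{\kk}{\mathscr{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Ca}{\operatorname{Ca}}
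\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Fourier--Mukai partners with and without rational points]
{Fourier--Mukai partner cubic fourfolds with and without rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kuznetsov component of a smooth cubic fourfold does
not determine whether the fourfold has a rational point.  Over every
number field and every $p$-adic field, we construct two smooth cubic
fourfolds whose Kuznetsov components are Fourier--Mukai equivalent over
the ground field, of which one is unirational and the other has no
zero-cycle of degree 1.  Hence Huybrechts's conjecture that such
partners are birational fails over these fields, and so does the
integral form of the theorem of Fu and Vial on their Chow motives.  The
fourfold without points is the sum of the Hessian and the Cayleyan of a
ternary cubic.
\end{abstract}

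\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero.  By a \emph{cubic fourfold}
we mean a smooth hypersurface $X \subset \PP^5_k$ of degree 3.  Its
\emph{index}, the greatest common divisor of the degrees of its closed
points, is 1 or 3.  Its \emph{Kuznetsov component}
$$
\cat{A}_X = \{ E \in \Db(X) \,:\, H^*(X,E(-i)) = 0 \text{ for } i=0,1,2 \}
$$
is a K3 category \cite{kuznetsov}.  Two cubic fourfolds $X$ and $X'$
are \emph{Fourier--Mukai partners} over $k$ if there is a $k$-linear
equivalence $\cat{A}_X \cong \cat{A}_{X'}$ such that the composite
$\Db(X) \to \cat{A}_X \cong \cat{A}_{X'} \subset \Db(X')$ is given by a
kernel on $X \times_k X'$.

Partners have much in common.  Over $\CC$ they were studied by
Huybrechts \cite{huybrechts}, who conjectured that they are birational;
see \cite[Conj.~3.21]{macri_stellari}, and \cite{fan_lai,BFM} for
families in which this holds.  Over an arbitrary field, Fu and Vial
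\cite{fu_vial} prove that partners have isomorphic Chow motives with
rational coefficients.  Over a nonclosed field, the first test of any
birational relation between $X$ and $X'$ is whether a rational point on
one forces a rational point on the other.

This is the form taken for cubic fourfolds by a question of Esnault,
who asked whether derived categories detect rational points.  Hassett
and Tschinkel \cite{hassett_tschinkel} prove that derived equivalent K3
surfaces have the same index.  Negative answers were given by Ascher,
Dasaratha, Perry, and Zhou \cite{ADPZ} for twisted K3 surfaces, where a
point is required to split the Brauer class, and by Addington, Antieau,
Frei, and Honigs \cite{AAFH} for torsors under abelian varieties and
for hyperk\"ahler fourfolds.  These examples do not decide the question
for cubic fourfolds.  Indeed, if $X$ contains a plane over $k$, which
is the usual source of a twisted K3 surface, or if $\cat{A}_X$ is the
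derived category of a K3 surface over $k$, then every partner of $X$
has index 1 (see Corollary~\ref{cor:index}).

We answer the question for cubic fourfolds in the negative.  In
contrast with the case of K3 surfaces, even the index is not preserved.

\begin{thmintro}
\label{thm:main}
Suppose that $k$ has a discrete valuation whose residue field has a
separable extension of degree $3$.  Then there are Fourier--Mukai
partners $X$ and $X'$ over $k$, isomorphic over $\kbar$, such that $X$
has a rational point and $X'$ has index $3$.
\end{thmintro}

The hypothesis holds for every finite extension of $\QQ_p$, for every
finitely generated extension of $\QQ$, and for the function field of
every complex variety of dimension at least 2.  Some hypothesis is
needed, since over $\RR$ and over $C_1$ fields every cubic fourfold has
a rational point.  Over $\QQ$, one can take for $X'$ the fourfold
$$
x^3+7y^3+49z^3-35xyz + 2\,(u^3+7v^3+49w^3+7uvw) = 0 .
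$$

\begin{corintro}
\label{cor:main}
Over any such field there are Fourier--Mukai partners $X$ and $X'$ such
that $X$ is unirational and there is no rational map $X \dashrightarrow
X'$.  They are not stably birational over $k$, and their Chow motives
with integral coefficients are not isomorphic.
\end{corintro}

Our fourfolds have equations $f(x)+g(y)=0$, where $f$ and $g$ are
ternary cubics in separate variables.  By work of Orlov \cite{orlov}
and of Ballard, Favero, and Katzarkov
\cite{BFK:spectra,BFK:kernels,BFK:kernels2} (see also Lim \cite{lim}),
the Kuznetsov component is then the quotient of the derived category of
the product of the two plane curves by an autoequivalence $\sigma$ of
order 3.  We observe that $\sigma$ depends only on the \emph{difference}
of the two polarizations, which does not determine the two factors.
That a product of isogenous elliptic curves can split in several ways
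is classical; see \cite{shioda}.  For 2-isogenous curves we find a
second splitting with the same difference of polarizations, in which
one factor has a rational point.

In \S\ref{sec:index}, we record a restriction on the Kuznetsov
component of a cubic fourfold of index 3.  In \S\ref{sec:sums}, we
describe the Kuznetsov components of the fourfolds $f+tg=0$, keeping
track of the scalar $t$, which matters over a nonclosed field.  The
equivalence is constructed in \S\ref{sec:equivalence}.  In
\S\ref{sec:example}, we apply it to Hessians and Cayleyans, prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and verify the
example over $\QQ$.

\section{The Euler form of a cubic fourfold of index 3}
\label{sec:index}

This section explains where the examples cannot be found.  It is not
needed for their construction.  All Euler characteristics are computed
over $k$.

\begin{prop}
\label{prop:euler}
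If a cubic fourfold $X$ has index $3$, then $\chi(E,E')$ is divisible
by $3$ for all $E,E' \in \cat{A}_X$.
\end{prop}
\begin{proof}
Let $F^i$ be the filtration of $K_0(X)$ by codimension of support.  It
is multiplicative, and $F^2$ consists of the classes of rank zero and
trivial determinant.  The group $F^3$ is generated by the classes of
closed points and the pushforwards of the sheaves $\ko_C$, where $C$ is
the normalization of an integral curve in $X$.  Since $2\chi(\ko_C) =
-\deg K_C$ is the degree of a zero-cycle on $X$, we have $\chi(F^3)
\subset 3\ZZ$.

Let $E \in \cat{A}_X$ have rank $r$ and determinant $\ko_X(a)$, and put
$$
e = [E] - (r-a)[\ko_X] - a[\ko_X(1)] \in F^2 .
$$
The classes $e$, $e(-1)$, and $e(-2)$ are congruent modulo $F^3$, and
their Euler characteristics are $-r-5a$, $-a$, and $0$.  Hence $3$
divides $a$ and $r$, so that $[E] \in F^2 + 3K_0(X)$.  The same then
holds for $[E^\vee]$ and $[E']$, and thus $[E^\vee \otimes E'] \in F^4
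+ 3K_0(X)$.
\end{proof}

\begin{cor}
\label{cor:index}
Suppose that $X$ contains a line over $k$, or that $\cat{A}_X \cong
\Db(S)$ for a K3 surface $S$ over $k$.  Then every Fourier--Mukai
partner of $X$ has index $1$.
\end{cor}
\begin{proof}
If $\ell \subset X$ is a line, the projection $E$ of $\ko_\ell(1)$ to
$\cat{A}_X$ has $\chi(E,E)=-2$; see \cite[\S2]{addington_thomas}.  On a
K3 surface, $\chi(\ko_S,\ko_S)=2$.  Now apply
Proposition~\ref{prop:euler} to the partner.
\end{proof}

\section{Sums of two ternary cubics}
\label{sec:sums}

In this section, we reduce the construction of partners to a problem
about products of two curves of genus one.  All categories carry their
natural $k$-linear dg enhancements.  We use freely that dg functors
between derived categories of smooth projective varieties correspond to
kernels, and that $\Db(Y) \otimes \Db(Z)$ is Morita equivalent to
$\Db(Y \times Z)$; see \cite[\S8]{toen}.  In particular, cubic
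fourfolds whose Kuznetsov components are equivalent as dg categories
are Fourier--Mukai partners.

Let $W$ be a nonsingular cubic form in variables $z_i$ of degree 1.  A
\emph{graded matrix factorization} of $W$ is a finitely generated free
$\frac12\ZZ$-graded $k[z]$-module $P$ with an endomorphism $d$ of
degree $\frac32$ such that $d^2=W$.  These form a dg category $\mf(W)$,
in which the morphisms of cohomological degree $n$ are the module maps
of degree $\frac{3n}{2}$.  We write $P(1)$ for the shift of the
grading by 1.  We need three known facts.

\begin{enumerate}
\item\label{fact:four} If $W$ defines a cubic fourfold $X$, then
$\mf(W) \cong \cat{A}_X$.

\item\label{fact:curve} If $W$ defines a plane cubic $C$, then $\mf(W)
\cong \Db(C)$, and $P \mapsto P(1)$ corresponds to the autoequivalence
$$
\rho_C : E \longmapsto
\mathrm{Cone}\bigl( R\Gamma(C,E(1)) \otimes \ko_C \to E(1) \bigr).
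$$

\item\label{fact:gen} Write $W = \sum z_i W_i$.  The \emph{Koszul
factorization} is the exterior algebra over $k[z]$ on generators $e_i$
of degree $-\frac12$, with $d = \sum (z_i \iota_i + W_i\, e_i \wedge)$,
where $\iota_i$ is contraction.  Its grading shifts generate $\mf(W)$
as a thick subcategory.
\end{enumerate}

The equivalences in \eqref{fact:four} and \eqref{fact:curve} are
Orlov's theorem \cite{orlov}, which holds over any field.  They are
built from inclusions and Verdier quotients of derived categories of
graded modules, so they are dg functors and commute with extension of
$k$; cf.\ \cite[\S6]{BFK:kernels}.  The formula for $\rho_C$ is
\cite[Prop.~5.8]{BFK:spectra}.  It may be checked over $\kbar$, because
an equivalence determines its kernel \cite{orlov:K3} and the kernel of
$\rho_C$ is a shifted line bundle.  For \eqref{fact:gen}, the argument
of \cite[\S4]{dyckerhoff} applies: a power $z_i^N$ of each variable
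lies in the jacobian ideal and so acts null-homotopically.  Hence $P$
is a summand of its tensor product with the Koszul complex on the
$z_i^N$, which corresponds in the singularity category to a complex
with cohomology of finite length.

We also need the classification of group actions on $\Db(B)$, for $B$
smooth, projective, and geometrically connected.  The space of
$k$-linear autoequivalences of $\Db(B)$ has fundamental group
$k^\times$ and no higher homotopy groups.  Consequently:

\begin{enumerate}
\setcounter{enumi}{3}
\item\label{fact:action} The homotopy coherent actions of $\ZZ/3\ZZ$ on
$\Db(B)$ whose generator is isomorphic to a given autoequivalence, if
there are any, form up to equivalence a torsor under
$H^2(\ZZ/3\ZZ,k^\times) = k^\times/k^{\times 3}$, which acts by
twisting by 2-cocycles.
\end{enumerate}

See \cite[\S3]{bayer_perry}, and \cite[\S2]{beckmann_oberdieck} for the
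version for ordinary categories.  The class of $t \in k^\times$ is
represented by the cocycle $\epsilon_t$ given, for $i,j \in \{0,1,2\}$,
by $\epsilon_t(i,j)=t$ if $i+j \geq 3$ and $\epsilon_t(i,j)=1$
otherwise.

The \emph{quotient} by an action is its homotopy colimit in dg
categories up to Morita equivalence.  Suppose that the action comes
from an automorphism $\sigma$, with $\sigma^3 = \mathrm{id}$, of a
generating dg category $\cat{T}$, and twist it by $\epsilon_t$.  Then
the quotient is represented by the crossed product $\cat{T}_t$.  This
has the objects of $\cat{T}$ and the morphism complexes
$\bigoplus_{i=0}^2 \Hom_{\cat{T}}(P,\sigma^i Q)$, and the composition
of the summands $i$ and $j$ is multiplied by $\epsilon_t(i,j)$.

Now let $f(x)$ and $g(y)$ be nonsingular ternary cubic forms, defining
curves $C_+$ and $C_-$.  For $t \in k^\times$, the equation
$f(x)+tg(y)=0$ defines a cubic fourfold $X_t(f,g)$.  Put
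$$
\sigma_{f,g} = \rho_{C_+} \boxtimes \rho_{C_-}^{-1} :
\Db(C_+ \times C_-) \to \Db(C_+ \times C_-).
$$
Over an algebraically closed field, where $t$ plays no role, the next
statement is contained in \cite{BFK:kernels,BFK:kernels2}.

\begin{prop}
\label{prop:quotient}
The quotients of $\Db(C_+ \times C_-)$ by the actions of $\ZZ/3\ZZ$
with generator $\sigma_{f,g}$ are exactly the categories
$\cat{A}_{X_t(f,g)}$, for $t \in k^\times$.
\end{prop}
\begin{proof}
Grade $k[x,y]$ by the group
$$
\Gamma = \bigl(\tfrac12\ZZ \oplus \tfrac12\ZZ\bigr) \big/
\ZZ\bigl(\tfrac32,-\tfrac32\bigr),
$$
with $x_i$ in degree $(1,0)$ and $y_i$ in degree $(0,1)$.  Put $h =
(\frac32,0) = (0,\frac32)$ and $s=(1,-1)$.  The element $s$ has order 3
and generates the kernel of the sum map $\Gamma \to \frac12\ZZ$.  For
$P \in \mf(f)$ and $Q \in \mf(g)$, the tensor product $P \boxtimes Q$
is a $\Gamma$-graded factorization of $f+g$ whose differential has
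degree $h$.  Let $\cat{T}$ be the dg category of these factorizations,
with the maps of degree $nh$ in cohomological degree $n$.  Then
$$
\Hom_{\cat{T}}(P \boxtimes Q, P' \boxtimes Q') =
\Hom(P,P') \otimes_k \Hom(Q,Q')
$$
as complexes, so $\cat{T}$ is Morita equivalent to $\Db(C_+ \times
C_-)$ by \eqref{fact:curve}.  The shift $\sigma$ of the grading by $s$
satisfies $\sigma^3 = \mathrm{id}$, and on $\mf(f) \otimes \mf(g)$ it
is the functor $P \boxtimes Q \mapsto P(1) \boxtimes Q(-1)$.  It
therefore defines an action with generator $\sigma_{f,g}$.  By
\eqref{fact:action} and \eqref{fact:four}, it is enough to show that
$\cat{T}_t$ is Morita equivalent to $\mf(t^{-1}f+g)$ for each $t$.

Let $\nu : \Gamma \to \ZZ[\frac12]/3 = \ZZ/3\ZZ$ be the first
coordinate, so that $\nu(h)=0$ and $\nu(s)=1$.  Choose $\theta \in
\kbar$ with $\theta^3 = t^{-1}$.  For each object of $\cat{T}$, choose
a homogeneous basis $(b_\alpha)$ and integers $n_\alpha \equiv \nu(\deg
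b_\alpha) \bmod 3$.  To a homogeneous map $\psi$ with matrix
$(\psi_{\beta\alpha})$ we attach the matrix
$$
\psi^\natural =
\bigl(\theta^{\,n_\beta-n_\alpha}\,\psi_{\beta\alpha}(\theta x,y)\bigr).
$$
This operation respects composition.  Every monomial of
$\psi_{\beta\alpha}$ has degree in $x$ congruent to $n_\alpha - n_\beta
+ \nu(\deg\psi)$ modulo 3.  So if $\deg \psi \in is + \ZZ h$ with $i
\in \{0,1,2\}$, then $U(\psi) = \theta^{-i}\psi^\natural$ has entries
in $k[x,y]$.

In particular, $d^\natural$ is defined over $k$, and its square is
$f(\theta x)+g(y) = t^{-1}f+g$.  Coarsening the grading along $\Gamma
\to \frac12\ZZ$ gives an object $U(P)$ of $\mf(t^{-1}f+g)$ for each
object $P$ of $\cat{T}$.  For maps $\psi$ and $\psi'$ in the summands
$i$ and $j$, we have
$$
U(\psi)\,U(\psi') = \theta^{-i-j}(\psi\psi')^\natural =
\epsilon_t(i,j)\,U(\psi\psi').
$$
Thus $U$ is a dg functor $\cat{T}_t \to \mf(t^{-1}f+g)$.

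A map of degree $\frac{3n}{2}$ for the coarse grading is uniquely a sum
of maps of degrees $nh+is$, for $i=0,1,2$.  Since $\psi \mapsto
\psi^\natural$ is invertible over $\kbar$, the functor $U$ is bijective
on morphism complexes over $\kbar$, and hence over $k$.  Finally,
consider the product of the Koszul factorizations of $f=\sum x_if_i$
and $g$, and let $n_\alpha$ count the exterior generators in $b_\alpha$
that belong to the $x_i$.  Then $U$ leaves the terms $x_i\iota_i$ and
all terms in $y$ unchanged, and replaces $f_i\, e_i\wedge$ by
$t^{-1}f_i\, e_i\wedge$.  So the image of $U$ contains, up to
isomorphism, the Koszul factorization of $t^{-1}f+g$ and its grading
shifts.  By \eqref{fact:gen}, $U$ is a Morita equivalence.
\end{proof}

\begin{cor}
\label{cor:conjugate}
Let $(f,g)$ and $(f_1,g_1)$ be two pairs of nonsingular ternary cubic
forms over $k$.  Suppose that $\sigma_{f,g}$ and $\sigma_{f_1,g_1}$ are
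conjugate under a Fourier--Mukai equivalence over $k$ between the two
product surfaces.  Then for each $t \in k^\times$ there is $t_1 \in
k^\times$ such that $X_t(f,g)$ and $X_{t_1}(f_1,g_1)$ are
Fourier--Mukai partners over $k$.
\end{cor}
\begin{proof}
The equivalence transports an action with generator $\sigma_{f,g}$ to
an action with generator $\sigma_{f_1,g_1}$ and the same quotient.
\end{proof}

\section{The equivalence}
\label{sec:equivalence}

We now exhibit a surface with two product structures that give
conjugate autoequivalences.  We will use several times that line
bundles on a geometrically integral projective $k$-variety are
isomorphic as soon as they are isomorphic over $\kbar$.  The first
factor is the source of a kernel.

Keep the notation of \S\ref{sec:sums}.  Let $E_\pm$ be the Jacobian of
$C_\pm$, with origin $o_\pm$, and let $L_\pm = \ko_{C_\pm}(1)$.  The
surface $B = C_+ \times C_-$ is a torsor under $E_+ \times E_-$, with
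difference map $\delta : B \times B \to E_+ \times E_-$, given by
$\delta(b_1,b_2) = b_2-b_1$.

\begin{lemma}
\label{lem:kernel}
The autoequivalence $\sigma_{f,g}$ is conjugate over $k$ to the one
with kernel
$$
\kk_{f,g} = \delta^*\bigl(\ko(-o_+) \boxtimes \ko(o_-)\bigr) \otimes
\pr_1^*\bigl(L_+ \boxtimes L_-^{-1}\bigr)[1].
$$
\end{lemma}
\begin{proof}
On a plane cubic $C$ with $L = \ko_C(1)$, we have $\rho_C = T \circ
(\otimes L)$, where $T$ has kernel $\mathrm{Cone}(\ko_{C \times C} \to
\ko_\Delta) = \ko(-\Delta)[1]$.  As $\omega_C$ is trivial, $T^{-1}$ has
kernel $\ko(\Delta)$.  Conjugating $\rho_{C_-}^{-1}$ by $\otimes L_-$
gives $T^{-1} \circ (\otimes L_-^{-1})$.  Hence $\sigma_{f,g}$ is
conjugate to $(T \boxtimes T^{-1}) \circ (\otimes\, (L_+ \boxtimes
L_-^{-1}))$.  The diagonal of $C_\pm$ is the preimage of $o_\pm$ under
the difference map, which gives the formula.
\end{proof}

\begin{theorem}
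\label{thm:equivalence}
Let $C = \{f=0\}$ and $C' = \{g=0\}$ be smooth plane cubics over $k$.
Let $\pi : C \to C'$ be an \'etale double cover over $k$, with
involution $\tau$, such that
$$
\pi^*\ko_{C'}(1) \cong \ko_C(1) \otimes \tau^*\ko_C(1).
$$
Let $g_0$ be a Weierstrass cubic form for the Jacobian of $C'$.  Then
for each $t \in k^\times$ there is $c \in k^\times$ such that
$X_t(f,g)$ and $X_c(f,g_0)$ are Fourier--Mukai partners over $k$.
\end{theorem}
\begin{proof}
Let $E$ and $E'$ be the Jacobians of $C$ and $C'$, with origins $o$ and
$o'$.  Let $\varphi : E \to E'$ be the 2-isogeny induced by $\pi$, and
$\hat\varphi$ its dual.  Write $p \in E(k)$ and $p' \in E'(k)$ for the
nonzero points of their kernels, so that $\tau$ is translation by $p$.
Define
$$
m : C \times E' \to C \times C', \qquad
m(a,e) = \bigl(a + \hat\varphi(e),\ \pi(a) + e\bigr).
$$
If $m(a,e) = (b,b')$, then $\pi(b) - b' = 2e - e = e$ and $a = b -
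\hat\varphi(e)$.  Thus $m$ is an isomorphism over $k$.  It is a map of
torsors along the isomorphism
$$
m_0 : E \times E' \to E \times E', \qquad
m_0(a,e) = \bigl(a + \hat\varphi(e),\ \varphi(a) + e\bigr).
$$

We claim that
\begin{equation}
\label{eq:theta}
m_0^*\bigl(\ko(o) \boxtimes \ko(-o')\bigr) \cong \ko(-p) \boxtimes \ko(p').
\end{equation}
Work over $\kbar$, fix $e \in E'$, and choose $b \in E$ with
$\varphi(b) = -e$, so that $2b = -\hat\varphi(e)$.  The left side of
\eqref{eq:theta} restricts on $E \times \{e\}$ to the class of the
divisor $(2b) - (b) - (b+p)$.  This is linearly equivalent to $-(p)$,
whatever $e$ is.  On $\{o\} \times E'$, it restricts to the class of
$(o') + (p') - (o') = (p')$.  The seesaw principle gives
\eqref{eq:theta}.

Next we compare the polarizations.  Over $\kbar$, identify $C$ with $E$
by taking a flex as origin, and $C'$ with $E'$ by taking the image of
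this flex as origin.  Then $\pi = \varphi$, $m = m_0$, and $\ko_C(1) =
\ko(3o)$.  By hypothesis, $\varphi^*\ko_{C'}(1) \cong \ko(3o+3p) =
\varphi^*\ko(3o')$.  The kernel of $\varphi^*$ on $\Pic^0(E')$ is
generated by $\ko(p'-o')$, so $\ko_{C'}(1)$ is $\ko(3o')$ or
$\ko(3p')$.  We may compose $\pi$ with the translation by the rational
point $p'$, which does not change $\varphi$ or the hypothesis.  So we
may assume that $\ko_{C'}(1) = \ko(3o')$.  Taking the cube of
\eqref{eq:theta}, we obtain
\begin{equation}
\label{eq:polarization}
m^*\bigl(\ko_C(1) \boxtimes \ko_{C'}(-1)\bigr) \cong
\tau^*\ko_C(-1) \boxtimes \ko_{E'}(3p')
\end{equation}
over $\kbar$, and hence over $k$.

The line bundle $\ko(3p')$ is a rational translate of $\ko(3o')$, so it
embeds $E'$ as the cubic $g_0=0$.  Likewise, $\tau^*\ko_C(1)$ embeds
$C$ as the cubic $f=0$.  We use these embeddings to regard $C \times
E'$ as the surface attached to the pair $(g_0,f)$, with $C_+ = E'$ and
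$C_- = C$.  With the factors in the order $C \times E'$, its kernel is
$$
\kk_{g_0,f} = \delta^*\bigl(\ko(o) \boxtimes \ko(-o')\bigr) \otimes
\pr_1^*\bigl(\tau^*\ko_C(-1) \boxtimes \ko_{E'}(3p')\bigr)[1].
$$
Since $\delta \circ (m \times m) = m_0 \circ \delta$, formulas
\eqref{eq:theta} and \eqref{eq:polarization} give
$$
(m \times m)^*\kk_{f,g} \cong \kk_{g_0,f} \otimes \delta^*\eta,
\qquad \eta = \ko(p-o) \boxtimes \ko(o'-p').
$$
The line bundle
$$
N = \bigl(\tau^*\ko_C(1) \otimes \ko_C(-1)\bigr) \boxtimes \ko(o'-p')
$$
on $C \times E'$ is defined over $k$.  Over $\kbar$ it becomes $\eta$,
because $\ko(3p-3o) \cong \ko(p-o)$.  As $\eta$ is algebraically
trivial, $\delta^*\eta \cong \pr_1^*N^{-1} \otimes \pr_2^*N$.
Tensoring a kernel with this line bundle amounts to conjugating its
functor by $\otimes N$.

By Lemma~\ref{lem:kernel}, it follows that $\sigma_{f,g}$ and
$\sigma_{g_0,f}$ are conjugate over $k$, under a composite of $m^*$
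and twists by line bundles.  By Corollary~\ref{cor:conjugate},
$X_t(f,g)$ is a partner of some $X_{t_1}(g_0,f)$, and the latter is
isomorphic to $X_c(f,g_0)$ for $c = t_1^{-1}$.
\end{proof}

The fourfold $X_c(f,g_0)$ contains the curve $E'$, so it has a rational
point for every value of $c$.  Over $\kbar$, the form $tg$ is
equivalent to $cg_0$, so the two partners become isomorphic.

\section{A partner without rational points}
\label{sec:example}

It remains to choose $f$, $g$, and $t$ in
Theorem~\ref{thm:equivalence} so that $X_t(f,g)$ has index 3.  We
obtain the double cover from a classical construction, for which see
\cite[\S3.2]{dolgachev} and \cite[\S3]{artebani_dolgachev}.

Let $F$ be a ternary cubic form.  Its \emph{Hessian} $\He(F)$ is the
cubic form vanishing at the points whose polar conic is singular.  Its
\emph{Cayleyan} $\Ca(F)$ is the cubic form on the dual plane vanishing
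at the lines contained in a polar conic.  The coefficients of both are
polynomials in those of $F$, and both constructions commute with linear
changes of coordinates, up to scalars.  For $F = x^3+y^3+z^3+6\lambda
xyz$, they are, up to nonzero constants,
\begin{equation}
\label{eq:hesse}
\begin{aligned}
\He(F) &= \lambda^2(x^3+y^3+z^3) - (1+2\lambda^3)\,xyz, \\
\Ca(F) &= \lambda(\xi^3+\eta^3+\zeta^3) + (1-4\lambda^3)\,\xi\eta\zeta .
\end{aligned}
\end{equation}
For $F=xyz$, they are nonzero multiples of $xyz$ and $\xi\eta\zeta$.

Suppose that $F$, $\He(F)$, and $\Ca(F)$ are nonsingular, which is a
nonempty Zariski open condition.  Sending a point $a$ of the Hessian
curve $C$ to the singular point $\tau(a)$ of its polar conic defines an
involution without fixed points.  The map $\pi$ sending $a$ to the line
through $a$ and $\tau(a)$ identifies the Cayleyan curve $C'$ with
$C/\tau$.  These maps are defined over $k$ if $F$ is.  The coordinates
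of $\pi(a)$ are those of the nowhere vanishing vector $a \wedge
\tau(a)$, so $\pi^*\ko_{C'}(1) \cong \ko_C(1) \otimes \tau^*\ko_C(1)$.
Hence Theorem~\ref{thm:equivalence} applies to any nonzero multiples
$f$ of $\He(F)$ and $g$ of $\Ca(F)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R \subset k$ be the valuation ring, with uniformizer $t$ and
residue field $\kappa$.  Lift a separable cubic extension of $\kappa$
to an \'etale $R$-algebra $R'$ of rank 3, and let $F_0$ be its norm
form.  The reduction of $F_0$ has no nontrivial zero over any finite
extension of $\kappa$ of degree prime to 3.

Identify $R'$ with its dual by the trace form.  Over $\kbar$, the three
primitive idempotents form a self-dual basis in which $F_0=xyz$.  Thus
$\He(F_0) = aF_0$ and $\Ca(F_0) = bF_0$ for some $a,b \in k^\times$.
Every $t$-adic neighborhood of $F_0$ is Zariski dense in the space of
cubic forms.  We can therefore choose a nonsingular $F$ over $k$ such
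that
$$
f = a^{-1}\He(F) \qquad \text{and} \qquad g = b^{-1}\Ca(F)
$$
are nonsingular, have coefficients in $R$, and are both congruent to
$F_0$ modulo $t$.

Let $X' = X_t(f,g)$ and let $K/k$ be a finite extension of degree prime
to 3.  The valuation has an extension $v$ to $K$, normalized to have
value group $\ZZ$, whose ramification index $v(t)$ and residue degree
are both prime to 3.  For nonzero $x,y \in K^3$, we then have
$$
v(f(x)) = 3\min_i v(x_i), \qquad v(tg(y)) = v(t) + 3\min_i v(y_i).
$$
These values are finite and distinct modulo 3, so $X'(K)$ is empty.
Hence $X'$ has index 3.  By Theorem~\ref{thm:equivalence} and the
observations following it, $X'$ has a partner $X = X_c(f,g_0)$ that has
a rational point and is isomorphic to $X'$ over $\kbar$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $X$ and $X'$ as in Theorem~\ref{thm:main}.  A smooth cubic
hypersurface of dimension at least 2 with a rational point is
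unirational \cite{kollar}.  By the Lang--Nishimura lemma, a rational
map $X \times \PP^r \dashrightarrow X'$ would give a rational point on
$X'$, so there is none for any $r \geq 0$.  In particular, $X$ and $X'$
are not stably birational.  Finally, the unit motive is a direct
summand of the integral Chow motive of a smooth projective
geometrically connected variety exactly when the variety has a
zero-cycle of degree 1.  This holds for $X$ and fails for $X'$.
\end{proof}

We finish with the example announced in the introduction.

\begin{theorem}
\label{thm:example}
The cubic fourfold $X' \subset \PP^5_\QQ$ defined by
$$
x^3+7y^3+49z^3-35xyz + 2\,(u^3+7v^3+49w^3+7uvw) = 0
$$
has index $3$, even over $\QQ_7$.  For some $c \in \QQ^\times$, it is a
Fourier--Mukai partner over $\QQ$ of the cubic fourfold
$$
x^3+7y^3+49z^3-35xyz + c\,(u^3+v^3+w^3+uvw) = 0,
$$
which contains the point $(0:0:0:1:-1:0)$.
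\end{theorem}
\begin{proof}
For $\lambda = \frac12$, the curves in \eqref{eq:hesse} are
$x^3+y^3+z^3-5xyz=0$ and $\xi^3+\eta^3+\zeta^3+\xi\eta\zeta=0$.  They
and $F$ are nonsingular, since $x^3+y^3+z^3+\mu xyz$ is singular only
if $\mu^3=-27$.  Let $\alpha^3=7$ and substitute $(x,\alpha
y,\alpha^2z)$ for $(x,y,z)$.  This turns $F$ into the rational form
$x^3+7y^3+49z^3+21xyz$, whose Hessian and Cayleyan are
$$
f = x^3+7y^3+49z^3-35xyz \qquad \text{and} \qquad
\xi^3+\tfrac17\eta^3+\tfrac1{49}\zeta^3+\tfrac17\xi\eta\zeta .
$$
In the coordinates $(\xi,\eta,\zeta) = (u,7w,7v)$, the second form is
$g = u^3+7v^3+49w^3+7uvw$.

The curve $g=0$ is a twist of the curve $u^3+v^3+w^3+uvw=0$ by the
group $\mu_3$ acting diagonally with weights $0,1,2$.  This action has
no fixed points on the curve, so it is by translations.  The untwisted
curve is therefore the Jacobian.  It has the rational flex $(1:-1:0)$,
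so it is projectively equivalent over $\QQ$ to its Weierstrass model.
Theorem~\ref{thm:equivalence} with $t=2$ now gives the partner.

Let $K/\QQ_7$ have degree prime to 3, with normalized valuation
$\operatorname{ord}$.  Then $e = \operatorname{ord}(7)$ is prime to 3.
Since 2 is not a cube in $\FF_7$, it is not a cube in the residue field
of $K$.  Given a nonzero vector in $K^6$, let $n_0$, $n_1$, and $n_2$
be the least valuations in the pairs $(x,u)$, $(y,v)$, and $(z,w)$.
The three terms
$$
x^3+2u^3, \qquad 7(y^3+2v^3), \qquad 49(z^3+2w^3)
$$
have valuations $3n_0$, $3n_1+e$, and $3n_2+2e$, and those that are
finite are distinct.  The remaining terms $-35xyz+14uvw$ have valuation
at least $n_0+n_1+n_2+e$.  This is the mean of the three valuations,
so it exceeds their minimum.  The equation of $X'$ therefore has no
nontrivial solution over $K$.
\end{proof}

\begin{remark}
The proof determines $c$ only as the class of a cocycle in
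$\QQ^\times/\QQ^{\times3}$, and we have not computed it.  Our partners
are geometrically isomorphic, so they say nothing about Huybrechts's
conjecture over $\CC$.  By Corollary~\ref{cor:index}, their common
Kuznetsov component is not the derived category of a K3 surface over
$k$, and the unirational partner contains no line over $k$.
\end{remark}

\end{document}
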